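# Exact stationary states and broken mirror symmetry of Bose-Einstein condensates in harmonic traps rotating about an arbitrary axis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all vortex-free ellipsoidal stationary states of a Thomas-Fermi condensate in a harmonic trap rotating about an arbitrary axis. For a general orientation, the problem reduces to an explicit polynomial of degree seven. Unless the trap is symmetric about the rotation axis, at most seven states exist, and seven coexist on an open set of parameters. When the axis lies in a mirror plane, the previously known branches are the roots of a quintic. They are joined by a pair of states, obtained in closed form, that break the mirror symmetry. Every triaxial trap has a range of tilts and rotation frequencies in which this pair is strictly lower in energy than all the symmetric states. Finally, we show that centre-of-mass stability fixes the parity of the number of states and guarantees that one exists. Generically, a set of $k$ coexisting states contains at least $\lfloor k/2\rfloor$ unstable ones.

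## I. Introduction

A superfluid can carry angular momentum without vortices if its container is not symmetric about the rotation axis. For a harmonically trapped Bose-Einstein condensate in the Thomas-Fermi (TF) limit [1], the resulting states are ellipsoids with a linear, irrotational velocity field. Recati, Zambelli and Stringari reduced the case of rotation about a principal axis to a cubic equation [2]. Sinha and Castin formulated the problem in terms of matrices and found the dynamical instabilities [3] that precede the observed entry of vortices [4].

Tilted rotation was taken up by Prasad, Mulkerin and Martin [5], who later treated the analogous dipolar problem [6]. They placed the rotation axis in a mirror plane of the trap and assumed that the condensate shares this mirror. Solving five coupled equations numerically for selected traps, they found five branches. For an unrestricted axis, the centre-of-mass motion and the Gaussian states of an ideal gas are known [7,8]. Multiple Gaussian states have also been found numerically for a logarithmic nonlinearity, with rotation about a principal axis [9]. Tilted ellipsoids have classical counterparts in self-gravitating fluids [10] and non-neutral plasmas [11]. To our knowledge, the TF problem has not been solved for an arbitrary axis, and the completeness of the branches in Ref. [5] has not been examined.

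In this paper we remove both symmetry assumptions and solve the stationary problem exactly. We obtain a sharp bound on the number of states. We also show that the solutions of Ref. [5] are incomplete even for one of the traps studied there, and that the missing states can be the lowest in energy. All the results are analytical.

Section II sets up the problem, and Sec. III reduces it to two scalar unknowns. Section IV classifies the solutions for each orientation of the axis. Section V treats their endpoints and quadrupolar stability. The longer proofs are in the appendices.

## II. The Arbitrarily Oriented Rotating Trap

We use the dimensionless units of Ref. [5]. In the frame rotating with $\boldsymbol\Omega=\Omega\hat z\neq0$, the trap is $V_{\rm T}=\frac12\mathbf r\cdot V\mathbf r$, where $V$ is any positive definite matrix. The TF equations are

$$
\partial_t n=-\nabla\cdot[n(\mathbf v-\boldsymbol\Omega\times\mathbf r)],\qquad
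\partial_t\mathbf v=-\nabla\left[\tfrac12v^2+V_{\rm T}+\tilde gn-\mathbf v\cdot(\boldsymbol\Omega\times\mathbf r)\right].\tag{1}
$$

In Ref. [5], $V$ has eigenvalues $1-\varepsilon$, $1+\varepsilon$ and $\gamma^2$. The second principal axis is $\hat y$, and the third makes an angle $\theta$ with $\hat z$.

A *state* will mean a stationary solution of the form

$$
\tilde gn=\max\left(\mu-\tfrac12\mathbf r\cdot W\mathbf r,\,0\right),\qquad \mathbf v=A\mathbf r,\tag{2}
$$

with $A$ symmetric, $W$ positive definite and $\int n=1$. Let $[\mathbf f]$ denote the matrix of $\mathbf r\mapsto\mathbf f\times\mathbf r$, and define

$$
U=V-\Omega^2+\boldsymbol\Omega\boldsymbol\Omega^T,\qquad B=A-[\boldsymbol\Omega].\tag{3}
$$

Thus $U$ includes the centrifugal potential, and $B\mathbf r$ is the velocity relative to the trap. Equations (1) become

$$
W=U+B^TB,\qquad WB+B^TW=0.\tag{4}
$$

The second condition implies $\operatorname{tr}B=0$.

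Regard the first equation as defining $W(A)$, and put $D=\det W$. Since $\delta\ln D=2\operatorname{tr}(W^{-1}B^T\delta A)$, the states are exactly the critical points of $D(A)$ in the region $W>0$. At fixed $A$, the least rotating-frame energy over all densities is $5\mu/7$, where

$$2\mu=(15\tilde g/4\pi)^{2/5}D^{1/5}.$$

Hence $D$ orders the states by energy.

We call the rotation *subcritical* if $U>0$. In that case $W>0$ automatically, and $D\ge\det U\,[1+\operatorname{tr}(U^{-1}B^TB)]$. Therefore $D$ attains its minimum, and this minimum is a state.

The centre of mass obeys $\ddot{\mathbf r}+2\boldsymbol\Omega\times\dot{\mathbf r}+U\mathbf r=0$. Its squared frequencies are the roots of [7]

$$
\chi(s)=P(s)-4s\,\boldsymbol\Omega\cdot(U-s)\boldsymbol\Omega,\qquad P(s)=\det(U-s).\tag{5}
$$

## III. Reduction of the Thomas-Fermi Stationary Problem

Let $T$, $S$ and $D$ be the elementary symmetric functions of the eigenvalues of $W$. We use the identities

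$$W[\mathbf f]W=D[W^{-1}\mathbf f],\qquad W[\mathbf f]+[\mathbf f]W=[(T-W)\mathbf f].$$

Because $WB$ is antisymmetric, there is a vector $\mathbf q$ such that

$$
WB=2[\mathbf q],\qquad \mathbf p\equiv W\mathbf q=U\mathbf q,\qquad B=\frac2D[\mathbf p]W.\tag{6}
$$

Here we have used $B\mathbf q=0$. The condition $B^T-B=2[\boldsymbol\Omega]$ and the Cayley-Hamilton theorem then give

$$
W\mathbf q=\mathbf p,\qquad W\mathbf p=T\mathbf p+D\boldsymbol\Omega,\qquad W\boldsymbol\Omega=\mathbf q-\frac SD\mathbf p.\tag{7}
$$

The eigenvalues of $B$ are $0$ and $\pm i\sqrt\sigma$, where

$$
\sigma=-\tfrac12\operatorname{tr}B^2=\frac{4\,\mathbf q\cdot\mathbf p}{D},\qquad
T=\operatorname{tr}U+4\Omega^2-2\sigma,\qquad \operatorname{tr}A^2=2(\Omega^2-\sigma).\tag{8}
$$

Every state therefore has $0<\sigma\le\Omega^2$. Fluid elements circulate at the angular frequency $\sqrt\sigma$.

Equations (6) and (7) give $B\mathbf p=2\mathbf p\times\boldsymbol\Omega$ and $B\boldsymbol\Omega=2\mathbf p\times\mathbf q/D$. A traceless matrix satisfies $B^T(\mathbf f\times\mathbf f')=-B\mathbf f\times\mathbf f'-\mathbf f\times B\mathbf f'$, so

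$$
B^TB\boldsymbol\Omega=-\sigma\boldsymbol\Omega+\frac{4\mathbf q\cdot\boldsymbol\Omega}{D}\mathbf p,\qquad
B^TB\mathbf p=\frac{4p^2}{D}\mathbf q+(4\Omega^2-\sigma)\mathbf p-4(\mathbf p\cdot\boldsymbol\Omega)\boldsymbol\Omega .
$$

Subtracting these from Eq. (7) yields

$$
U\mathbf q=\mathbf p,\qquad U\boldsymbol\Omega=\sigma\boldsymbol\Omega+\mathbf q-\nu\mathbf p,\qquad U\mathbf p=a\mathbf q+b\mathbf p+c\boldsymbol\Omega,\tag{9}
$$

$$
\nu=\frac{S+4\mathbf q\cdot\boldsymbol\Omega}{D},\qquad a=-\frac{4p^2}{D},\qquad b=\operatorname{tr}U-\sigma,\qquad c=D+4\mathbf p\cdot\boldsymbol\Omega.\tag{10}
$$

Set $\mathbf h=\mathbf q+\sigma\boldsymbol\Omega=U(\boldsymbol\Omega+\nu\mathbf q)$. Combining $\mathbf q\cdot W\mathbf p=p^2$ with Eq. (8), we obtain

$$
a+b\sigma=\sigma^2-4\boldsymbol\Omega\cdot\mathbf h,\qquad \sigma c=4\mathbf p\cdot\mathbf h.\tag{11}
$$

If $\mathbf q,\mathbf p,\boldsymbol\Omega$ are independent, Eq. (9) gives the matrix of $U$ in that basis. Consequently

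$$
P(s)=(\sigma-s)(s^2-bs-a)+c(1-\nu s).\tag{12}
$$

Suppose now that the axis lies in no mirror plane of the trap. Equivalently, the eigenvalues $u_i$ of $U$ are distinct, and all components $\Omega_i$ in its eigenbasis are nonzero. The span of $\mathbf q,\mathbf p,\boldsymbol\Omega$ is invariant under $U$ and contains $\boldsymbol\Omega$, so these vectors are independent.

By Eq. (9), $\nu u_i=1$ forces $\sigma=u_i$. Hence $1-\nu U$ is invertible whenever $\nu\sigma\neq1$. In that case $c=P(\sigma)/(1-\nu\sigma)$, and

$$
\mathbf q=\frac{U-\sigma}{1-\nu U}\boldsymbol\Omega,\qquad
D=\Phi(\nu,\sigma)\equiv\frac{P(\sigma)}{1-\nu\sigma}-4\,\boldsymbol\Omega\cdot\frac{U(U-\sigma)}{1-\nu U}\boldsymbol\Omega.\tag{13}
$$

Differentiating, and using $(1-\nu\sigma)(1-\nu U)^{-1}\boldsymbol\Omega=\boldsymbol\Omega+\nu\mathbf q$, gives

$$
(1-\nu\sigma)\partial_\sigma\Phi=P'(\sigma)+\nu c+4\boldsymbol\Omega\cdot\mathbf h,\qquad
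(1-\nu\sigma)\partial_\nu\Phi=\sigma c-4\mathbf p\cdot\mathbf h.\tag{14}
$$

Equation (12) implies $P'(\sigma)+\nu c=a+b\sigma-\sigma^2$. Thus Eq. (11) says exactly that both derivatives vanish. Appendix A proves the converse, which gives the following.

**Result 1.** *Let the axis lie in no mirror plane. The states with $\nu\sigma\ne1$ correspond one-to-one to the real critical points of $\Phi$ at which $\sigma$, $T$, $D=\Phi$ and $S=\nu D-4\mathbf q\cdot\boldsymbol\Omega$ are positive. The matrices $W$ and $B$ are recovered from Eqs. (7) and (6).*

The exceptional case $\nu\sigma=1$ is explicit. There $U\mathbf h=\sigma\mathbf h$, and Eqs. (11) and (12) give $\sigma=u_i$ and $4h^2=-\sigma P'(\sigma)$. This leaves finitely many candidates, which can be tested against Eq. (10).

## IV. Stationary Solution Branches

### A. Axis Outside Every Mirror Plane

For $\nu\ne0$, put $\lambda=1/\nu$ and $d=\lambda-\sigma$. Expanding $P(\sigma)$ about $\lambda$ gives

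$$
\Phi=\lambda\left(d^2+Zd+C+\frac Pd\right),\tag{15}
$$

where $P=P(\lambda)$ and

$$
Z=\operatorname{tr}U-3\lambda+4\boldsymbol\Omega\cdot\frac{U}{U-\lambda}\boldsymbol\Omega,\qquad C=4\boldsymbol\Omega\cdot U\boldsymbol\Omega-P'(\lambda).
$$

Introduce $\eta=P/d$ and the quartic polynomial $N=ZP$. The condition $\partial_d\Phi=0$ is $Zd=\eta-2d^2$. Using it to simplify $\eta^2\partial_\lambda\Phi$, we find that the critical points obey

$$
\eta^3-N\eta-2P^2=0,\qquad L_2\eta^2+L_1\eta+L_0P=0,\tag{16}
$$

with $L_2=(\lambda C)'$, $L_1=2N+\lambda N'$ and $L_0=3P+2\lambda P'$.

The product of the quadratic over the three roots of the cubic is $P\mathcal S$, where

$$
\mathcal S(\lambda)=L_0\left[(L_2N+L_0P)^2-L_1^2N\right]+2P\left[L_1^3-L_2^2L_1N-3L_2L_1L_0P+2L_2^3P^2\right].\tag{17}
$$

The leading terms cancel, and **$\mathcal S$ has degree at most seven**, as shown in Appendix B. For generic parameters, all the states are found by solving $\mathcal S=0$, taking the common root $\eta$ of Eq. (16), and applying Result 1. Appendix B also proves that the bound of seven states holds at the exceptional parameters.

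### B. Axis in a Mirror Plane

Let $\hat y$ be a principal axis of the trap, as in Ref. [5], and suppose that $\hat z$ is not. Write $U_\parallel$ for the $x$-$z$ block of $U$, with eigenvalues $u_1<u_3$, and let $u_y=V_{yy}-\Omega^2$. The components $\Omega_1$ and $\Omega_3$ are both nonzero.

If $q_y=0$, the vectors $\mathbf q,\mathbf p,\boldsymbol\Omega$ span the $x$-$z$ plane. This plane is invariant under $W$ by Eq. (7), so the density is mirror symmetric. Equation (6) then gives $\mathbf v=\nabla(y\,\mathbf k\cdot\mathbf r)$ with $\mathbf k$ in the plane. Putting $\mathbf o=\Omega\hat x$, we have

$$
W_{yy}=u_y+|\mathbf k+\mathbf o|^2,\qquad W_\parallel=U_\parallel+(\mathbf k-\mathbf o)(\mathbf k-\mathbf o)^T.
$$

Equation (4) reduces to

$$
(\ell+U_\parallel)\mathbf k=(\ell-U_\parallel)\mathbf o,\qquad \ell=u_y+2\mathbf k\cdot(\mathbf k+\mathbf o).\tag{18}
$$

Eliminating $\mathbf k$ leaves a quintic,

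$$
\ell=u_y+4\ell\sum_{i=1,3}o_i^2\frac{\ell-u_i}{(\ell+u_i)^2}.\tag{19}
$$

Its roots give the branches of Ref. [5].

The value $\ell=-u_i$ is possible only if $u_io_i=0$. In that event, a double pole disappears from Eq. (19), and the degree drops by two. In exchange, $\ell=-u_i$ supplies at most two solutions, since the undetermined component $k_i$ obeys a quadratic. There are therefore at most five symmetric states.

States with $q_y\ne0$ break the mirror symmetry. For them, the $y$ component of Eq. (9) forces $1/\nu=\lambda=u_y\neq0$. Define $M=U_\parallel-\lambda$ and $\Pi(s)=\det(U_\parallel-s)$. Appendix C shows that $\Pi(\lambda)\ne0$ and that

$$
\begin{aligned}
\sigma&=\tfrac12\operatorname{tr}U_\parallel+2\boldsymbol\Omega\cdot U_\parallel M^{-1}\boldsymbol\Omega,\qquad d=\lambda-\sigma,\\
D&=\lambda\Delta,\qquad \Delta=\Pi(\lambda)+4\boldsymbol\Omega\cdot U\boldsymbol\Omega-d^2,\\
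\mathbf q_\parallel&=-\lambda M^{-1}(U_\parallel-\sigma)\boldsymbol\Omega,\qquad
4q_y^2=\frac{\lambda\left[\Pi(\sigma)^2+\Delta d^2\right]}{\Pi(\lambda)}-\Delta d .
\end{aligned}\tag{20}
$$

The two signs of $q_y$ give mirror-image densities. Appendix C establishes the following.

**Result 2.** *Equation (20) gives all the symmetry-breaking states. The pair exists precisely when $q_y^2,\sigma,T,S,D>0$. For subcritical rotation, $q_y^2>0$ suffices, and the two states are then the only global minimizers of $D(A)$. In every trap with three distinct frequencies, with $\hat y$ the intermediate axis, this happens on a nonempty open set of tilts and rotation frequencies.*

As an example, take the oblate trap of Ref. [5], with $\varepsilon=0.05$ and $\gamma=4/3$. Choose $\Omega^2=0.88$ and $\sin^2\theta=311/1490$, so that $\theta\approx27.2^\circ$. Substitution gives

$$
\lambda=0.17,\quad \Pi(\lambda)=-\tfrac{131}{15000},\quad d=-\tfrac{37}{1800},\quad \Delta\approx5.640,\quad q_y^2\approx0.00987 .
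$$

The rotation is subcritical, with $\det U_\parallel\approx0.276$. At these parameters, the lowest ellipsoid belongs to none of the five branches of Ref. [5].

### C. Rotation About a Principal Axis

Now let $V$ be diagonal, with $V_{xx}\neq V_{yy}$. Equation (9) gives

$$(1-\nu u_x)q_x=(1-\nu u_y)q_y=0,$$

so $q_xq_y=0$. If exactly one of these components is nonzero, the plane spanned by $\mathbf q$ and $\hat z$ is invariant under $W$. If both vanish, $\hat z$ is a principal axis of $W$. Equation (6) then makes $B^TB$, and hence $U$, diagonal in the principal axes of $W$.

In either case, the state has at least one vertical mirror. The mirror $y\to-y$ admits at most five states, by Eq. (18). Those with $k_z=0$ have both mirrors. The others have $\ell=-u_z$ and

$$
k_x=\Omega\,\frac{u_z+u_x}{u_z-u_x},\qquad 2k_z^2=-u_y-u_z-2k_x(k_x+\Omega).\tag{21}
$$

Interchanging $x$ and $y$ adds at most two further states. When $V_{xx}=V_{yy}$, the same argument shows that every state is a rotation about $\hat z$ of a solution of Eq. (18).

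Collecting the three cases, with the sharpness argument of Appendix E, gives our main result.

**Result 3.** *Unless the trap is symmetric about the rotation axis, there are at most seven states. Exactly seven exist on a nonempty open set of parameters $(V,\boldsymbol\Omega)$ with subcritical rotation.*

## V. Linearized Hydrodynamics and Branch Endpoints

Allow the matrices in Eq. (2) to depend on time, and call the density matrix $K$. Equation (1) gives

$$
\dot A=K-W(A),\qquad \dot K=-K\operatorname{tr}A-KB-B^TK.
$$

Linearize about a state, and put $Y=W^{-1/2}\,\delta A\,W^{-1/2}$. Define $\mathcal JY=YJ-JY$, where $J=W^{1/2}BW^{-1/2}$ is antisymmetric. Eliminating $\delta K$ yields

$$
(\partial_t+\mathcal J)^2Y+WY+YW+\operatorname{tr}(WY)\,\mathbb 1=0.\tag{22}
$$

The second variation of $\ln D$ is $\operatorname{tr}(Y\mathcal HY)$, where

$$
\mathcal HY=\mathcal J^2Y+WY+YW.\tag{23}
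$$

Since $\operatorname{tr}(\mathcal HY)=2\operatorname{tr}(WY)$, the static operator in Eq. (22) is $(1+\frac12\mathbb 1\operatorname{tr})\mathcal H$. Its determinant is $\frac52\det\mathcal H$. For $Y\propto e^{zt}$, the characteristic determinant is positive at large real $z$. A state with $\det\mathcal H<0$ therefore has a purely growing mode.

We next locate the endpoints of the branches. By Eq. (8), $A$ is bounded, so a sequence of states can leave the region $W>0$ only by approaching a singular $W\geq0$. In that limit, $\ker W$ is invariant under $B$, whose eigenvalues remain imaginary. The kernel thus contains a vector $\mathbf u$ with $B\mathbf u=i\omega\mathbf u$. Using $B^T=B+2[\boldsymbol\Omega]$, we find

$$
0=W\mathbf u=\left(U-\omega^2+2i\omega[\boldsymbol\Omega]\right)\mathbf u\equiv Q(\omega)\mathbf u .
$$

If $\omega=0$, then $\det U=0$.

If $\omega\neq0$, the imaginary part of $\mathbf u^\dagger B\mathbf u=i\omega|\mathbf u|^2$ gives $\mathbf u^\dagger Q'(\omega)\mathbf u=0$. Since $Q$ is Hermitian, $\det Q=\chi(\omega^2)$ then has a multiple zero. Moreover, $U$ is negative definite on the plane spanned by $\operatorname{Re}\mathbf u$ and $\operatorname{Im}\mathbf u$.

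Hence a branch can lose confinement only where $\chi(0)=0$, or where $U$ has two negative eigenvalues and $\chi$ has a multiple positive root. The first condition reproduces $\Omega_{xc}$ and $\Omega_{yc}$ of Ref. [5]. The second accounts for its endpoints $\Omega_{xyc}$ and $\Omega_{yzc}$: it is the condition that bounds the oscillatory centre-of-mass instability of Ref. [8].

Appendix D turns this observation into a sum rule.

**Result 4.** *Suppose that $\chi(0)\ne0$ and that $\chi$ has no multiple positive root. If all its roots are positive, so that the centre of mass is stable, at least one state exists. If all the states are nondegenerate, meaning $\det\mathcal H\neq0$, then*

$$
\sum_{\rm states}\operatorname{sgn}\det\mathcal H=
\begin{cases}1,&\text{centre of mass stable},\\0,&\text{centre of mass unstable}.\end{cases}\tag{24}
$$

Among $k$ nondegenerate states, $\lfloor k/2\rfloor$ therefore have $\det\mathcal H<0$ and are dynamically unstable. By Result 3, at most four can be stable.

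The sum rule also gives uniqueness at slow rotation. Let $v_{\min}$ be the least eigenvalue of $V$. We have $W\ge v_{\min}-\Omega^2$ and $\|\mathcal J\|^2\le4\sigma\le4\Omega^2$. If $3\Omega^2<v_{\min}$, every state has $\mathcal H>0$, and so there is exactly one.

## VI. Conclusion

The stationary ellipsoids of a rotating TF condensate can be found exactly for every orientation of the trap. The cubic equation for rotation about a principal axis is replaced by a septic, and all seven of its solutions can be physical. With a mirror plane, the solutions divide into the roots of a quintic and an explicit symmetry-breaking pair. Whenever this pair exists at subcritical rotation, it is the lowest ellipsoid.

Our energy comparison is among vortex-free flows of the form (2), and makes no claim about the Gross-Pitaevskii ground state, which may contain vortices. Likewise, $\det\mathcal H>0$ does not imply dynamical stability. Whether a slow ramp can follow the symmetry-breaking states in the presence of the higher polynomial modes of Refs. [3,5] remains open.

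## Appendix A: Reconstruction of a State

Suppose that real $\mathbf q,\nu,\sigma$ satisfy the second relation in Eq. (9), with $\mathbf p=U\mathbf q$. Assume that $\mathbf q,\mathbf p,\boldsymbol\Omega$ are independent, and define $a,b,c$ by the third relation. Assume also Eq. (11), $\sigma\ne0$ and $\mathbf q\cdot\mathbf p\neq0$.

Put $D=4\mathbf q\cdot\mathbf p/\sigma$. Then $c=D+4\mathbf p\cdot\boldsymbol\Omega$, and taking the trace gives $b=\operatorname{tr}U-\sigma$.

We have $U\mathbf h=\sigma\mathbf h+(1-\nu\sigma)\mathbf p$. With Eq. (11), the identities $\mathbf h\cdot U\mathbf p=\mathbf p\cdot U\mathbf h$ and $\mathbf h\cdot U\mathbf q=\mathbf q\cdot U\mathbf h$ become

$$
a(\sigma\mathbf q-\mathbf p)\cdot\mathbf h=\sigma(1-\nu\sigma)p^2,\qquad
(\sigma\mathbf q-\mathbf p)\cdot\mathbf h=-(1-\nu\sigma)\,\mathbf q\cdot\mathbf p .
$$

For $\nu\sigma\ne1$, it follows that $a=-4p^2/D$.

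Define $T$ by Eq. (8), $S$ by Eq. (10), and $W$ by Eq. (7). This matrix has invariants $T,S,D$. It is symmetric, because

$$
\mathbf q\cdot W\mathbf p=\tfrac D4(\sigma T+4\mathbf q\cdot\boldsymbol\Omega)=-\tfrac{aD}4=\mathbf p\cdot W\mathbf q,
$$

$$
\mathbf q\cdot W\boldsymbol\Omega=\mathbf q\cdot U\boldsymbol\Omega=\boldsymbol\Omega\cdot W\mathbf q,\qquad
\mathbf p\cdot W\boldsymbol\Omega-\boldsymbol\Omega\cdot W\mathbf p=\mathbf p\cdot U\boldsymbol\Omega-\boldsymbol\Omega\cdot U\mathbf p=0 .
$$

By Eq. (7), $B=2W^{-1}[\mathbf q]$ has antisymmetric part $-[\boldsymbol\Omega]$. The calculation in Sec. III shows that $W-B^TB$ acts on the three basis vectors as in Eq. (9), so it equals $U$. Thus Eq. (4) holds. Finally, a real symmetric $W$ is positive definite exactly when $T,S,D>0$.

For Result 1, it remains to check independence. If the three vectors were dependent, their span would be a proper subspace containing $\boldsymbol\Omega$. If $\mathbf q$ were not parallel to $\boldsymbol\Omega$, this span would be an invariant plane of $U$, which is excluded. If $\mathbf q\parallel\boldsymbol\Omega$, Eq. (9) would give $\nu\sigma=1$. Equations (12) and (14) now supply Eq. (11) at every critical point, and $4\mathbf q\cdot\mathbf p=\sigma\Phi\neq0$.

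## Appendix B: Counting the Solutions

Let the axis lie in no mirror plane. We count all complex solutions of Eq. (4) with $D\ne0$. Equations (6)–(16) remain valid for these, with dot products understood bilinearly.

*Degree.* As $\lambda\to\infty$, all roots of the cubic in Eq. (16) are $O(\lambda^2)$. The equation $(1-\nu\sigma)^2\partial_\sigma\Phi=0$ is cubic in $\sigma$. At $\nu=0$, it reduces to the quadratic

$$P'(\sigma)+4\boldsymbol\Omega\cdot U\boldsymbol\Omega=0.$$

Two of its roots therefore remain bounded. On these roots, $\partial_\lambda\Phi=-\nu^2\partial_\nu\Phi=O(\lambda^{-2})$, so the quadratic in Eq. (16) is $O(\lambda^2)$. On the third root, it is $O(\lambda^6)$. Hence $P\mathcal S=O(\lambda^{10})$, and $\deg\mathcal S\le7$.

*Generic parameters.* Suppose that $\det U\neq0$. At $\lambda=0$, the bracket in Eq. (15) equals $-\chi(\sigma)/\sigma$, and Eq. (16) requires it and its derivative to vanish. Thus $\mathcal S(0)\ne0$ if $\chi$ has simple roots.

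All solutions, for all parameters, are parametrized by the nine entries of $(W,\mathbf q)$ through Eqs. (6), (7) and (4). The conditions $\nu=0$ and $\nu\sigma=1$ define proper subvarieties, as is seen by letting $\mathbf q\to0$. Their images in the nine-dimensional space of $(U,\boldsymbol\Omega)$ have dimension at most eight.

For a dense set of parameters, then, every solution gives a common zero $(\lambda,\eta)$ of Eq. (16) with $P\neq0$, and $\mathcal S\not\equiv0$. Different solutions give different zeros, by Eqs. (13) and (7). The order of vanishing of a resultant is at least the number of distinct common roots. There are therefore at most seven solutions.

*Exceptional parameters.* We first show that the number of solutions is always finite. The case $\nu\sigma=1$ was treated in Sec. III, and $\nu=0$ allows at most two values of $\sigma$.

Infinitely many other solutions would require a component of the cubic curve in Eq. (16) to consist of critical points. The function $\Phi$ is constant on such a component. Since the cubic is monic in $\eta$, the component reaches $\lambda=0$. On the curve,

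$$
\Phi=\lambda(C+2\eta-d^2),\qquad 2d^3+Zd^2-P=0 .
$$

The quantities $Z$, $d$ and $\eta$ remain bounded as $\lambda\to0$, so the constant is zero. The component therefore contains no solutions with $D\neq0$.

Every solution is thus an isolated zero of the six polynomial equations (4) for the six entries of $A$. Isolated complex zeros of a square holomorphic system persist under small perturbations [12]. Perturbing to generic parameters proves the bound of seven in all cases.

## Appendix C: The Symmetry-Breaking Pair

*Derivation.* For $q_y\ne0$, the span of $\mathbf q,\mathbf p,\boldsymbol\Omega$ contains both the mirror plane and $\mathbf q$, so the vectors are independent. Equation (9) gives

$$
(U-\lambda)\mathbf q=-\lambda(U-\sigma)\boldsymbol\Omega,\qquad \lambda^2=a+b\lambda.
$$

Put $\bar\sigma=\operatorname{tr}U_\parallel-\sigma$. Then $a=-\lambda\bar\sigma$, and Eq. (12) gives $c=\lambda\Pi(\sigma)$.

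Equations (8) and (10) imply $4\mathbf p\cdot(U-\lambda)\mathbf q=\lambda(\bar\sigma-\sigma)D$. Substituting $D=c-4\mathbf p\cdot\boldsymbol\Omega$ yields

$$
4\mathbf p\cdot(U-\bar\sigma)\boldsymbol\Omega=(\sigma-\bar\sigma)\lambda\Pi(\sigma).\tag{C1}
$$

Suppose that $\Pi(\lambda)=0$, say $\lambda=u_1$. Then $\sigma=u_1$, $\bar\sigma=u_3$ and $c=0$. Equation (C1) gives $p_1=0$, while $U\mathbf h=\lambda\mathbf h$ gives $h_3=0$. Equation (11) now implies $0=\mathbf p\cdot\mathbf h=\lambda q_y^2$, a contradiction.

Thus $M$ is invertible, which determines $\mathbf q_\parallel$ and gives $\mathbf h_\parallel=-dU_\parallel M^{-1}\boldsymbol\Omega$. Define $w_j=4\boldsymbol\Omega\cdot U_\parallel M^j\boldsymbol\Omega$. We use the Cayley-Hamilton identity $(U_\parallel-\sigma)(U_\parallel-\bar\sigma)=-\Pi(\sigma)$. The first of Eqs. (11) and Eq. (C1) then read

$$
d\,(\sigma-\bar\sigma-w_{-1})=0,\qquad \Pi(\sigma)(\sigma-\bar\sigma-w_{-1})=0 .
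$$

Since $d$ and $\Pi(\sigma)$ cannot both vanish, this determines $\sigma$. The remaining relations are

$$
D=\lambda[\Pi(\sigma)+w_0+dw_{-1}],\qquad
4q_y^2=\sigma\Pi(\sigma)-d\left[w_0+(\lambda+d)w_{-1}+\lambda dw_{-2}\right].
$$

With $\tau=\operatorname{tr}M$, we have

$$
w_{-1}=-2d-\tau,\qquad \Pi(\sigma)=\Pi(\lambda)+\tau d+d^2,\qquad \Pi(\lambda)w_{-2}=\tau w_{-1}-w_0.
$$

These substitutions give Eq. (20).

Conversely, Eq. (20) with $q_y^2>0$ satisfies Eqs. (9) and (11), so Appendix A reconstructs a solution when $\sigma D\ne0$. At $d=0$, the required identity $a=-4p^2/D$ follows by continuity in the parameters. If $U>0$, then $\sigma D=4\mathbf q\cdot U\mathbf q>0$, and $W>0$ is automatic.

*Energy.* Let $U>0$, and suppose that the pair exists, with determinant $D_{\rm b}$. Define

$$
\beta_1=\frac{4\Omega_1^2}{\lambda-u_1},\qquad \beta_3=\frac{4\Omega_3^2}{u_3-\lambda},\qquad
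E=\sqrt{\frac{\lambda}{u_1u_3}}\,(u_1\beta_1+u_3\beta_3-u_3+u_1).
$$

Equation (20) becomes

$$
\frac{4D_{\rm b}}{u_1u_3}=4\lambda\beta_1\beta_3-E^2.\tag{C2}
$$

Positivity forces $u_1<\lambda<u_3$ and $\beta_1,\beta_3>0$.

For any symmetric trial flow,

$$
D(\mathbf k)=u_1u_3\left(\lambda+|\mathbf k+\mathbf o|^2\right)\left[1+(\mathbf k-\mathbf o)\cdot U_\parallel^{-1}(\mathbf k-\mathbf o)\right].
$$

Apply $4ff'=\min_{\ell>0}(f+\ell f')^2/\ell$ to the last two factors, and minimize over $\mathbf k$. Since $o_1^2=\Omega_3^2$ and $o_3^2=\Omega_1^2$, this gives $4D(\mathbf k)/(u_1u_3)\ge\min_{\ell>0} F^2$, where

$$
F=\frac1{\sqrt\ell}\left[\ell+\lambda+\frac{\ell(u_3-\lambda)\beta_3}{\ell+u_1}+\frac{\ell(\lambda-u_1)\beta_1}{\ell+u_3}\right].
$$

Set

$$
c_1=\sqrt{\lambda\ell}\,(u_3-u_1),\quad c_2=\sqrt{u_1u_3}\,(\ell+\lambda),\quad j_1=u_1\ell+u_3\lambda,\quad j_3=u_3\ell+u_1\lambda.
$$

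Expansion gives $c_1^2+c_2^2=j_1j_3$ and

$$
c_1F+c_2E=\sqrt\lambda\left(\beta_1j_1\frac{\ell+u_1}{\ell+u_3}+\beta_3j_3\frac{\ell+u_3}{\ell+u_1}\right)\ge2\sqrt{\lambda\beta_1\beta_3j_1j_3}.
$$

The Cauchy-Schwarz inequality now yields $F^2+E^2\ge4\lambda\beta_1\beta_3$. By Eq. (C2), $D(\mathbf k)\ge D_{\rm b}$.

Suppose that equality holds for some $\mathbf k$. The inequality persists under small mirror-symmetric changes of $U$ at fixed $\mathbf k$ and $\boldsymbol\Omega$, so the first variations of the two sides agree. By stationarity of the pair, these variations are $D\operatorname{tr}(W^{-1}\delta U)$ on both sides. Hence $W(\mathbf k)^{-1}$ is the block-diagonal part of $W_{\rm b}^{-1}$.

Because $W_{\rm b}$ is not block diagonal, Fischer's determinant inequality [13] is strict and gives $D(\mathbf k)<D_{\rm b}$, a contradiction. The global minimum of $D$ is a state, so it is attained only by the pair.

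*Existence in every triaxial trap.* Let the eigenvalues of $V$ be $v_1<v_2<v_3$, with $\hat y$ the intermediate axis. Put

$$
G=(v_2-v_1)(v_3-v_2),\qquad m=\hat z\cdot(V_\parallel-v_2)^{-1}\hat z.
$$

As the tilt varies, $m$ takes every value between $-1/(v_2-v_1)$ and $1/(v_3-v_2)$. This interval contains $-1/v_2$ in its interior.

We have $\Omega^2=v_2-\lambda$ and $M=V_\parallel-v_2+\boldsymbol\Omega\boldsymbol\Omega^T$. Therefore $\Pi(\lambda)=-G(1+\Omega^2m)$ and $\boldsymbol\Omega\cdot M^{-1}\boldsymbol\Omega=1+G/\Pi(\lambda)$. The formula for $\sigma$ becomes

$$
\frac{\lambda}{\Pi(\lambda)}=-\frac{v_1+v_3+3v_2-\lambda+2d}{4G}.
$$

Fix a small $d<0$ and let $\lambda\to0^+$, choosing the tilt to satisfy this relation. This is possible because the required $m$ tends to $-1/v_2$. In the limit,

$$
4q_y^2\to-4v_2V_{zz}\,d+O(d^2)>0,\qquad \operatorname{tr}U_\parallel\to v_1+v_3-v_2>0,
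$$

$$
\frac{\det U_\parallel}{\lambda}\to\frac{(v_1+v_3-v_2)^2+4v_1v_3}{v_1+v_3+3v_2}+O(d)>0 .
$$

For small positive $\lambda$, the rotation is thus subcritical and the pair exists. All the inequalities are strict, so they hold on an open set.

## Appendix D: The Sum Rule

Let $I$ be the Brouwer degree of $\nabla_AD$ on $\{W(A)>0\}$. It is invariant under homotopies whose total zero set is compact, vanishes when there are no zeros, and equals the left side of Eq. (24) when all zeros are nondegenerate [14]. By Sec. V, compactness holds along parameter paths that avoid the endpoint conditions. Along these paths, $V$ need not remain positive.

*At most one negative eigenvalue of $U$.* Reduce $\boldsymbol\Omega$ to zero at fixed $U$. No endpoint is met. At $\Omega=0$, Eq. (8) forces $A=0$ and $W=U$.

If $U>0$, we obtain $I=1$, and the centre of mass is stable because its energy is positive. If $U$ has one negative eigenvalue, then $I=0$. In that case $\chi(0)<0$, so $\chi$ has a negative root.

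*Two negative eigenvalues.* This is the only remaining case, because $\rho\equiv\hat z\cdot U\hat z=V_{zz}>0$. Write $u_1\le u_2<0<\rho\le u_3$. We first deform to an untilted trap while keeping $\chi$ and $\Omega$ fixed.

At fixed $U$ and $\rho$, the admissible values of $\Omega_i^2$ form a convex set that contains a point with $\Omega_2=0$. Move to this point. Next, increase $\rho$, and choose the $u_i$ to be the roots of

$$
P_\rho(s)=\chi(s)+4\Omega^2s(\rho-s).
$$

This polynomial decreases with $\rho$ for $s<0$, and $P_\rho(0)>0$. It therefore retains two negative roots and one positive root. While $P_\rho(\rho)=\chi(\rho)\ge0$, the positive root obeys $u_3\ge\rho$. The path is realized by taking

$$\Omega_3^2=\Omega^2\,\frac{\rho-u_1}{u_3-u_1}.$$

Stop when $\chi(\rho)=0$. Then $\boldsymbol\Omega$ is along the third principal axis, and

$$
\chi(s)=(u_3-s)\left[(u_1-s)(u_2-s)-4\Omega^2s\right].
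$$

The bracket has distinct positive roots exactly when $2\Omega>\sqrt{|u_1|}+\sqrt{|u_2|}$. Equality is excluded by hypothesis. If the reverse inequality holds, the centre of mass is unstable. We may then reduce $\Omega$ to zero without meeting an endpoint, which gives $I=0$.

In the stable case, deform to $u_1=u_2$ at fixed $\sqrt{|u_1|}+\sqrt{|u_2|}$, moving $u_3>0$ so that it avoids the roots of the bracket. The problem is now axisymmetric, and $A=0$ is a state because $\Omega^2>|u_1|$.

Add to $\nabla_AD$ a multiple of the rotation generator $[\hat z]A-A[\hat z]$. This is orthogonal to the gradient, so it creates no zeros and leaves only the axisymmetric state $A=0$. There the Jacobian is positive definite on the two axisymmetric directions, by Eq. (23). On each of the two remaining rotation planes, it acts as multiplication by a nonreal complex number. Its determinant is positive, so $I=1$.

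## Appendix E: Seven Coexisting States

Work in the eigenbasis of $U$, and take

$$
U=\operatorname{diag}(1/256,\,1,\,256),\qquad \boldsymbol\Omega=\kappa\,(4,\,1,\,1/4).
$$

Equation (3) gives a positive definite $V$ for every $\kappa$. Put $\nu=-m<0$ and $\sigma=\kappa^2\varsigma$. As $\kappa\to\infty$,

$$
\kappa^{-4}\Phi\to-\frac{\varsigma^2}{m}+\frac{2\varsigma f(m)}{\sqrt m},\qquad f(m)=\sum_i\frac{2\sqrt{mu_i}}{1+mu_i}.
$$

The convergence, including derivatives, is uniform on compact subsets of $m,\varsigma>0$. The critical points of the limit have $\varsigma=\sqrt m\,f$ and $f'=0$, with critical value $f^2$.

The function $f$ tends to zero at both ends of its range and exceeds one at $m=1/256,\,1,\,256$. On the other hand,

$$
f(1/16)=f(16)=\frac{16}{17}+\frac{128}{4097}<1 .
$$

It thus has at least five critical points. The equation $f'=0$ is a quintic, so there are exactly five, all nondegenerate. They persist at large $\kappa$ and give five states with $D$ of order $\kappa^4$.

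The trial shear flow $B=-2\Omega\,\hat y\hat x^T$ has $D=O(\kappa^2)$. The global minimum is therefore a sixth state. At least six states also exist for all sufficiently close parameters.

By Sard's theorem, we may choose such parameters with every state nondegenerate. The required transversality holds because varying $A$, while adjusting $U$ to keep $W$ fixed, changes $WB+B^TW$ by $W\delta A+\delta A\,W$, which is a surjective map. Equation (24) makes the number of states odd, so it is exactly seven. Nondegenerate states persist, which proves the last assertion of Result 3.
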